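\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sfe}{{\mathbb S}^{n-1}}

\begin{document}

\title[A dimension-free Brunn-Minkowski inequality]{A dimension-free Brunn-Minkowski inequality for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40, 60E15}

\begin{abstract}
Let $d\mu=e^{-V}dx$ be a probability measure on $\R^n$ with $k\,\mathrm{Id}\leq\nabla^2V\leq\kappa k\,\mathrm{Id}$ for some $k>0$. We prove that any two Borel sets $K$ and $L$ of measure at least $a$ satisfy
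$$\mu((1-\lambda)K+\lambda L)^p\geq(1-\lambda)\mu(K)^p+\lambda\mu(L)^p,\qquad p=\frac{1}{2\kappa\log(1/a)}.$$
The power does not depend on the dimension, no symmetry is assumed, and the constant $\frac1{2\kappa}$ is optimal. We also prove that, for convex sets, bounds of this form pass to products of any number of log-concave measures with the loss of an absolute factor. This gives the order of the best dimension-free power for the densities $e^{-\|x\|_r^r/r}$, for every $r>1$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper a log-concave measure is a probability measure $d\mu=e^{-V}dx$ on $\R^n$ with a convex potential $V$. By the theorem of Pr\'ekopa \cite{Pr} and Borell \cite{Bo75}, the set function
$$H(K)=H_\mu(K)=\log\frac1{\mu(K)}$$
is then convex with respect to Minkowski addition: for Borel sets $K,L$ and $\lambda\in(0,1)$,
\begin{equation}\label{logconc}
H((1-\lambda)K+\lambda L)\leq(1-\lambda)H(K)+\lambda H(L).
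\end{equation}
This is the limiting case $p\rightarrow0$ of the inequality
\begin{equation}\label{BMp}
\mu((1-\lambda)K+\lambda L)^p\geq(1-\lambda)\mu(K)^p+\lambda\mu(L)^p,
\end{equation}
which gets stronger as $p$ grows. The classical Brunn-Minkowski inequality is (\ref{BMp}) for the volume, with $p=\frac1n$.

The dimensional Brunn-Minkowski conjecture of Gardner, Zvavitch \cite{GZ} and Colesanti, Livshyts, Marsiglietti \cite{CLM} predicted that $p=\frac1n$ is admissible whenever $\mu$ is even and the sets are convex and symmetric. Kolesnikov and Livshyts \cite{KL} obtained a power of order $\frac1n$ under two-sided curvature assumptions on $V$. Eskenazis and Moschidis \cite{EM} settled the Gaussian case, and Cordero-Erausquin and Rotem \cite{CER} the rotation-invariant one. Aishwarya and Rotem \cite{AR} got a power of order $\frac1n$ for star bodies and potentials homogeneous of degree larger than one. The first bound valid for all even log-concave measures, $n^{-4-o(1)}$, is due to Livshyts \cite{Liv}; it was improved by Eskenazis, Giannopoulos, Tziotziou \cite{EGT} and by Yang \cite{Yang}. Finally, the recent preprint \cite{OAI} presents a proof of the Log-Brunn-Minkowski conjecture, which yields the power $\frac1n$ through the work of Saroglou \cite{Sar} and Livshyts, Marsiglietti, Nayar, Zvavitch \cite{LMNZ}. We do not use \cite{OAI}.

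All these powers tend to zero with the dimension. To see whether this must happen for a given measure, one keeps track of the size of the sets. Following \cite{Liv}, for $a\in(0,1)$ we write $p(\mu,a)$ for the best power in (\ref{BMp}) over convex sets of measure at least $a$, and $p_s(\mu,a)\geq p(\mu,a)$ for the best power over symmetric ones. For the uniform measure on a cube both equal $\frac1n$. For the Gaussian measure, in contrast, Ehrhard's inequality \cite{Ehr}, \cite{Bo03} shows that $p(\gamma,a)$ is of order $1/\log\frac1a$ in every dimension.

Livshyts \cite{Liv} raised the issue of what survives of this phenomenon without Ehrhard's inequality. She proved that $p_s(\mu,a)\rightarrow\infty$ as $a\rightarrow1$ for each even measure with a uniformly convex potential, with no uniformity in the dimension. Inequalities of Ehrhard type have since been found for Cauchy measures by Huang, Tang, Wang \cite{HTW}, and for further rotation-invariant measures by Byczkowski, Ma{\l}ecki, \.Zak \cite{BMZ}.

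We show that the Gaussian rate $1/\log\frac1a$ holds, uniformly in the dimension, for large classes of measures which need not have any symmetry. For $\delta\in(0,1)$, consider the following strengthening of (\ref{logconc}):
\begin{equation}\label{E}
H((1-\lambda)K+\lambda L)^{1-\delta}\leq(1-\lambda)H(K)^{1-\delta}+\lambda H(L)^{1-\delta}.\tag{$E_\delta$}
\end{equation}
For sets of measure at least $a$ it implies (\ref{BMp}) with $p=\delta/\log\frac1a$. Its validity for all convex sets is equivalent to the bound $p(\mu,a)\geq\delta/\log\frac1a$ for all $a$; see Lemma \ref{equiv}. In particular, (\ref{E}) beats the power $\frac1n$ as soon as $a>e^{-\delta n}$.

Our first result reduces (\ref{E}) to a pointwise property of the potential, as the Pr\'ekopa-Borell theorem does for (\ref{logconc}). Let
$$D_V(x,y)=V(x)-V(y)-\langle\nabla V(y),x-y\rangle.$$

\begin{thmx}\label{general}
Let $V:\R^n\rightarrow\R$ be convex and differentiable, let $d\mu=e^{-V}dx$ be a probability measure, and let $\delta\in(0,\frac12]$. If $x\mapsto D_V(x,y)^{1-\delta}$ is convex for every $y\in\R^n$, then $\mu$ satisfies (\ref{E}) for all Borel sets $K,L$ and all $\lambda\in(0,1)$.
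\end{thmx}

The hypothesis is unchanged when $V$ is multiplied by a positive number, or when an affine function is added to it. It is also necessary for (\ref{E}) to hold for all the measures so obtained, in the sense of Proposition \ref{converse}.

Our second result requires nothing of the potentials. It says that the Gaussian rate is stable under products.

\begin{thmx}\label{tensor}
There is an absolute constant $c>0$ with the following property. Let $\delta\in(0,\frac12]$, and let $\mu_1,\dots,\mu_N$ be log-concave measures, in any dimensions, such that $p(\mu_j,a)\geq\delta/\log\frac1a$ for all $j$ and all $a\in(0,1)$. Then
$$p(\mu_1\otimes\dots\otimes\mu_N,a)\geq\frac{c\,\delta}{\log\frac1a}\qquad\text{for all }a\in(0,1).$$
\end{thmx}

A product cannot do better than any of its factors. Hence the powers of a log-concave measure on the line enjoy the Gaussian rate uniformly in the dimension if and only if the measure itself enjoys it on intervals. This is a counterpart of the theorem of Bobkov and Houdr\'e \cite{BH} on isoperimetric constants of products.

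We single out two classes of measures. In the first one the constant is sharp.

\begin{theorem}\label{pinched}
Let $k>0$ and $\kappa\geq1$. Let $d\mu=e^{-V}dx$ be a probability measure on $\R^n$ with $k\,\mathrm{Id}\leq\nabla^2V\leq\kappa k\,\mathrm{Id}$ in the sense of distributions. Then (\ref{E}) holds for all Borel sets with $\delta=\frac1{2\kappa}$, and in particular
$$p(\mu,a)\geq\frac{1}{2\kappa\log\frac1a}\qquad\text{for all }a\in(0,1).$$
For no $\kappa$ can the constant $\frac1{2\kappa}$ be increased, even when $n=1$.
\end{theorem}

\begin{theorem}\label{lr}
Let $\mu_{r,n}$ be the probability measure on $\R^n$ with density proportional to $e^{-\|x\|_r^r/r}$. For every $r>1$ there is $c(r)>0$ such that for all $a\in(0,1)$,
$$\frac{c(r)}{\log\frac1a}\leq\inf_np(\mu_{r,n},a)\leq\inf_np_s(\mu_{r,n},a)\leq\frac1{\log\frac1a}.$$
For $r\in(1,2]$ one may take $c(r)=\frac{r-1}2$. In this range (\ref{E}) holds with $\delta=\frac{r-1}2$ for all Borel sets, and for every density proportional to $e^{-\|x\|^r}$, where $(\R^n,\|\cdot\|)$ embeds isometrically into $L_r$. This includes the Euclidean norm.
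\end{theorem}

We are not aware of an earlier positive dimension-free bound on $p(\mu,a)$ or $p_s(\mu,a)$ for the class in Theorem \ref{pinched} with $\kappa>1$, or for $\mu_{r,n}$ with $r\in(1,\infty)\setminus\{2\}$.

\begin{remark}
The upper bound on $\nabla^2V$ cannot be dropped from Theorem \ref{pinched}, because the uniform measure on a cube is a limit of measures with uniformly convex potentials. The value $r=1$ cannot be included in Theorem \ref{lr}, since coordinate half-spaces give $p(\mu_{1,n},a)=0$ for $a<\frac12$. Our results do not decide the behavior of $p_s(\mu_{1,n},a)$, nor that of the rotation-invariant densities $e^{-|x|^r}$ with $r>2$. For the Gaussian measure itself, they are weaker than Ehrhard's inequality.
\end{remark}

Paouris and Valettas \cite{PV} deduced from Ehrhard's inequality that the lower tail of a convex function of a Gaussian vector is subgaussian at the scale of its standard deviation. This scale can be much smaller than the Lipschitz constant. For general log-concave measures they obtained an exponential tail \cite{PV2}. Our method extends the subgaussian bound.

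\begin{theorem}\label{deviation}
Let $\mu$ be as in Theorem \ref{pinched}, and let $g\in L^2(\mu)$ be a convex function with median $M$. Then for all $t>0$,
$$\mu\left(g<M-t\sqrt{\mathrm{Var}_\mu(g)}\right)\leq\frac43\,e^{-\frac{t^2}{512\kappa}}.$$
\end{theorem}

Section 2 contains the preliminaries. Among them is a four-function inequality of Cordero-Erausquin and Maurey \cite{CEM}. In Section 3 we obtain Theorem \ref{general} by taking the fourth function to be the density of $\mu$, so that the normalization $\mu(\R^n)=1$ enters the estimate. Theorem \ref{tensor} is proved in Section 4 by an independent argument. Section 5 is devoted to Theorems \ref{pinched}, \ref{lr} and \ref{deviation}.

\section{Preliminaries.}

Minkowski combinations of Borel sets are Lebesgue measurable. By inner regularity, it suffices to prove upper bounds for $H((1-\lambda)K+\lambda L)$ when $K$ and $L$ are compact and have positive measure. Given $\delta$, we always write
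$$q=\frac1{1-\delta},$$
so that $\delta\in(0,\frac12]$ corresponds to $q\in(1,2]$. The letter $C$ denotes absolute constants, whose values may vary.

\begin{lemma}\label{criterion}
Let $\delta\in(0,1)$, and let $f\geq0$ be a finite convex function on an interval, with $ff''\geq\delta(f')^2$ almost everywhere. Then $f^{1-\delta}$ is convex.
\end{lemma}
\begin{proof}
For $\epsilon>0$, the distributional second derivative of $(f+\epsilon)^{1-\delta}$ in the interior of the interval is
$$(1-\delta)(f+\epsilon)^{-1-\delta}\left((f+\epsilon)f''-\delta(f')^2\right).$$
It is non-negative, because the singular part of the measure $f''$ is non-negative. At an endpoint $f$ can only jump upwards. We conclude by letting $\epsilon\rightarrow0$.
\end{proof}

\begin{lemma}\label{equiv}
Let $\mu$ be log-concave and $\delta\in(0,1)$. If two sets of measure at least $a$ satisfy (\ref{E}), then they satisfy (\ref{BMp}) with $p=\delta/\log\frac1a$. Conversely, if $p(\mu,a)\geq\delta/\log\frac1a$ for all $a\in(0,1)$, then (\ref{E}) holds for all convex sets.
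\end{lemma}
\begin{proof}
The function $x\mapsto e^{-px^q}$ decreases on $[0,\infty)$, and it is concave where $px^q\leq\frac{q-1}q=\delta$. Applying it to (\ref{E}) gives the first claim.

For the second, let $K,L$ be convex sets of positive measure. The function $f(s)=H((1-s)K+sL)$ is convex by (\ref{logconc}). Let $s_0\in(0,1)$ be a point where it is twice differentiable, and let $\epsilon>0$. Near $s_0$ we have $f\leq f(s_0)+\epsilon$, so $e^{-pf}$ is concave there for $p=\delta/(f(s_0)+\epsilon)$. Thus $f''(s_0)\geq pf'(s_0)^2$. Let $\epsilon\rightarrow0$ and use Lemma \ref{criterion}.
\end{proof}

Next, we recall the formula of Bou\'e, Dupuis \cite{BD} and Borell \cite{Bo00}. If $W$ is a standard Brownian motion in $\R^n$, $\tau>0$, and $\varphi$ is a bounded Borel function, then
\begin{equation}\label{borell}
-\log\E e^{-\varphi(W_\tau)}=\inf_u\E\left[\varphi\Big(W_\tau+\int_0^\tau u\,dt\Big)+\frac12\int_0^\tau|u|^2dt\right],
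\end{equation}
where $u$ runs over the progressively measurable processes with $\E\int_0^\tau|u|^2dt<\infty$.

Fix positive numbers $\lambda_0,\lambda_1,b_0,b_1$ such that
\begin{equation}\label{weights}
\lambda_0+\lambda_1=1,\qquad\frac{\lambda_0^2}{b_0}+\frac{\lambda_1^2}{b_1}\leq1,\qquad b:=b_0+b_1-1>0.
\end{equation}
For $x_0,x_1\in\R^n$, define $z=z(x_0,x_1)$ and $w=w(x_0,x_1)$ by
\begin{equation}\label{zw}
z=\lambda_0x_0+\lambda_1x_1,\qquad z+bw=b_0x_0+b_1x_1.
\end{equation}
Both points are affine combinations of $x_0$ and $x_1$, but $w$ may lie outside the segment between them. The following is an instance of the extension of the Pr\'ekopa-Leindler inequality due to Cordero-Erausquin and Maurey. We include their argument, in the form which we need.

\begin{proposition}[Cordero-Erausquin, Maurey \cite{CEM}]\label{four}
Assume (\ref{weights}). Let $\varphi,\psi,\varphi_0,\varphi_1:\R^n\rightarrow[0,\infty]$ be Borel functions, with $e^{-\varphi},e^{-\psi},e^{-\varphi_0},e^{-\varphi_1}$ integrable. Suppose that for all $x_0,x_1\in\R^n$,
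\begin{equation}\label{fourpoint}
\varphi(z)+b\,\psi(w)\leq b_0\varphi_0(x_0)+b_1\varphi_1(x_1).
\end{equation}
Then
$$\int e^{-\varphi}dx\left(\int e^{-\psi}dx\right)^{b}\geq\left(\int e^{-\varphi_0}dx\right)^{b_0}\left(\int e^{-\varphi_1}dx\right)^{b_1}.$$
\end{proposition}
\begin{proof}
First, we check that
\begin{equation}\label{quadr}
|z|^2+b|w|^2\leq b_0|x_0|^2+b_1|x_1|^2.
\end{equation}
By (\ref{zw}), the difference of the two sides does not change when $x_0$ and $x_1$ are translated by the same vector. So we may assume $w=0$, and then (\ref{quadr}) follows from the Cauchy-Schwarz inequality and (\ref{weights}).

Suppose that the four functions are bounded, and disregard the integrability assumption for the moment. Given drifts $u_0,u_1$, put $X_i=W_\tau+\int_0^\tau u_i\,dt$. Since $z$ and $w$ are affine combinations,
$$z(X_0,X_1)=W_\tau+\int_0^\tau z(u_0,u_1)\,dt,\qquad w(X_0,X_1)=W_\tau+\int_0^\tau w(u_0,u_1)\,dt.$$
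We use these two drifts in (\ref{borell}) for $\varphi$ and $\psi$, apply (\ref{fourpoint}) and (\ref{quadr}), and take the infimum over $u_0$ and $u_1$. This gives
\begin{equation}\label{timetau}
\E e^{-\varphi(W_\tau)}\left(\E e^{-\psi(W_\tau)}\right)^b\geq\left(\E e^{-\varphi_0(W_\tau)}\right)^{b_0}\left(\E e^{-\varphi_1(W_\tau)}\right)^{b_1}.
\end{equation}
In general, truncate $\varphi,\psi$ at a level $R$, and $\varphi_0,\varphi_1$ at the level $(1+b)R/\min(b_0,b_1)$. This preserves (\ref{fourpoint}), and (\ref{timetau}) follows as $R\rightarrow\infty$. Finally, multiply (\ref{timetau}) by $(2\pi\tau)^{n(1+b)/2}$, recall that $1+b=b_0+b_1$, and let $\tau\rightarrow\infty$.
\end{proof}

\section{General bounds in terms of the potential.}

In this section we show that inequalities for $D_V$ are inherited by $H_\mu$. The statement is slightly more general than Theorem \ref{general}, in view of its use in Theorem \ref{deviation}.

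\begin{proposition}\label{transfer}
Let $V:\R^n\rightarrow\R$ be convex and differentiable, and let $d\mu=e^{-V}dx$ be a probability measure. Let $q\in(1,2]$, let $\lambda_0,\lambda_1>0$ have sum one, and let $c_0\geq\lambda_0$, $c_1\geq\lambda_1$. Suppose that for all $x_0,x_1,y\in\R^n$,
\begin{equation}\label{hyp}
D_V(\lambda_0x_0+\lambda_1x_1,y)^{1/q}\leq c_0D_V(x_0,y)^{1/q}+c_1D_V(x_1,y)^{1/q}.
\end{equation}
Then for all Borel sets $K_0,K_1$,
$$H(\lambda_0K_0+\lambda_1K_1)^{1/q}\leq c_0H(K_0)^{1/q}+c_1H(K_1)^{1/q}.$$
\end{proposition}
\begin{proof}
Let $K_0,K_1$ be compact sets of positive measure, and $K=\lambda_0K_0+\lambda_1K_1$. Pick any $h_i>H(K_i)^{1/q}$ and $\epsilon>0$, and set
$$h=c_0h_0+c_1h_1,\qquad b_i=(1+\epsilon)\,c_i\left(\frac h{h_i}\right)^{q-1}.$$
The function $x^{q-1}$ is concave, so
$$\sum_i\frac{\lambda_i^2}{b_i}<\sum_i\lambda_i\left(\frac{h_i}h\right)^{q-1}\leq\Big(\sum_i\frac{\lambda_ih_i}h\Big)^{q-1}\leq1.$$
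By the Cauchy-Schwarz inequality $1\leq(b_0+b_1)\sum_i\lambda_i^2/b_i$, whence $b_0+b_1>1$. Thus (\ref{weights}) holds.

Convexity of $x^q$, with the weights $c_ih_i/h$, gives $(c_0d_0+c_1d_1)^q\leq b_0d_0^q+b_1d_1^q$ for all $d_0,d_1\geq0$. Let $z,w$ be as in (\ref{zw}). We apply (\ref{hyp}) with $y=w$ and get
$$D_V(z,w)\leq b_0D_V(x_0,w)+b_1D_V(x_1,w).$$
By (\ref{zw}) we have $z-w=b_0(x_0-w)+b_1(x_1-w)$. Hence the terms containing $\nabla V(w)$ cancel, and what remains is
$$V(z)+bV(w)\leq b_0V(x_0)+b_1V(x_1).$$
The same holds for $\psi=V-\min V\geq0$. Let $\varphi,\varphi_0,\varphi_1$ be equal to $\psi$ on $K,K_0,K_1$ respectively, and to $+\infty$ elsewhere. Then (\ref{fourpoint}) holds, and Proposition \ref{four} yields
$$\mu(K)\,\mu(\R^n)^b\geq\mu(K_0)^{b_0}\mu(K_1)^{b_1}.$$
Since $\mu(\R^n)=1$, we conclude that $H(K)\leq b_0h_0^q+b_1h_1^q=(1+\epsilon)h^q$. It remains to let $\epsilon\rightarrow0$ and $h_i\rightarrow H(K_i)^{1/q}$.
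\end{proof}

\textbf{Proof of Theorem \ref{general}.} Apply Proposition \ref{transfer} with $c_0=\lambda_0=1-\lambda$ and $c_1=\lambda_1=\lambda$. $\square$

\medskip

The next statement, applied to $U=D_V(\cdot,y)$, is the converse mentioned in the introduction.

\begin{proposition}\label{converse}
Let $\delta\in(0,1)$. Let $U:\R^n\rightarrow\R$ be convex, with $\min U=0$ and $e^{-U}$ integrable. For $\beta\geq1$, let $\mu_\beta$ be the probability measure with density proportional to $e^{-\beta U}$. If every $\mu_\beta$ satisfies (\ref{E}) for Euclidean balls, then $U^{1-\delta}$ is convex.
\end{proposition}
\begin{proof}
The $L^\beta$ norms of $e^{-U}$ tend to its supremum, both on $\R^n$ and on any closed ball $B$. Hence $\beta^{-1}H_{\mu_\beta}(B)\rightarrow\min_BU$ as $\beta\rightarrow\infty$. Apply (\ref{E}) to two balls of radius $\epsilon$, divide by $\beta^{1-\delta}$, and let first $\beta\rightarrow\infty$ and then $\epsilon\rightarrow0$.
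\end{proof}

\section{Proof of Theorem \ref{tensor}.}

Fix $\delta\in(0,\frac12]$. We shall replace each factor by the measure $\omega$ on $(0,\infty)$ defined by
$$\omega((x,\infty))=e^{-x^q},$$
for which the half-lines $(x,\infty)$ give equality in (\ref{E}). Such a reduction to a one-dimensional model is in the spirit of Ehrhard \cite{Ehr} and Barthe, Maurey \cite{BM}. Handling one factor at a time by monotone transport is in the spirit of Talagrand \cite{Tal}. The main new ingredient is Proposition \ref{key}: a power less than one of the entropy relative to $\omega$ is convex on a suitable class of transport maps.

\subsection{A one-dimensional estimate}

In this section $\E$ denotes integration against $e^{-t}dt$ on $(0,\infty)$. Call a function $T\in C^1(0,\infty)$ \emph{admissible} if it is positive and concave, and $S=T^q$ satisfies $S'\geq1$. Admissible functions form a convex set, since
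$$\log S'=\log q+(q-1)\log T+\log T'$$
is concave in $T$. If $T$ is admissible, then $T'$ and $T(t)/t$ are positive and non-increasing, and $T'(t)\leq T(t)/t$. As $q\leq2$, it follows that
\begin{equation}\label{growth}
S'(t)\leq\frac{2S(t)}t,\qquad\text{and}\qquad\frac{S'(t)}t\ \text{ is non-increasing}.
\end{equation}
Write $S(0)=S(0+)$ and $\Xi(x)=x-1-\log x$, and define
\begin{equation}\label{Jdef}
J(T)=\E\left[S-t-\log S'\right]=S(0)+\E\,\Xi(S')\in[0,\infty).
\end{equation}
The second equality is an integration by parts. We note that for $x\geq1$,
\begin{equation}\label{Xi}
x\leq2\Xi(x)+2,\qquad(x-1)^2\leq2x\,\Xi(x).
\end{equation}

\begin{lemma}\label{variational}
For every Borel function $G:(0,\infty)\rightarrow[0,\infty]$ and every admissible $T$,
$$-\log\int e^{-G}d\omega\leq\E\,G(T)+J(T).$$
If $G$ is convex, non-increasing and not identically $+\infty$, then equality holds for some admissible $T$.
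\end{lemma}
\begin{proof}
The substitution $x=T(t)$ gives
$$\int e^{-G}d\omega\geq\E\exp\left(-G(T)-S+t+\log S'\right),$$
and the first claim follows from Jensen's inequality.

For the second, let $Z=\int e^{-G}d\omega$, $d\nu=Z^{-1}e^{-G}d\omega$, and $x_0=\inf\{x:G(x)<\infty\}$. The measure $\nu$ is log-concave, and its density is positive and continuous on $(x_0,\infty)$. Hence $\Lambda(x)=-\log\nu((x,\infty))$ is a convex $C^1$ bijection from $(x_0,\infty)$ onto $(0,\infty)$, with $\Lambda'>0$. Since $G$ is non-increasing,
$$\Lambda'(x)=\frac{e^{-G(x)}qx^{q-1}e^{-x^q}}{\int_x^\infty e^{-G}d\omega}\leq qx^{q-1}.$$
Therefore $T=\Lambda^{-1}$ is admissible. Differentiating the identity $\nu((T(t),\infty))=e^{-t}$, we find that $G(T)+S-t-\log S'=-\log Z$ for all $t$.
\end{proof}

\begin{proposition}\label{key}
There is an absolute constant $c\in(0,1]$ such that for all admissible $T_0,T_1$, the function
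$$s\mapsto J\big((1-s)T_0+sT_1\big)^{1-c\delta}$$
is convex on $[0,1]$.
\end{proposition}
\begin{proof}
Put $T=(1-s)T_0+sT_1$, $S=T^q$ and $J=J(T)$. Dots denote derivatives in $s$, and primes denote derivatives in $t$. For $s\in(0,1)$, let
$$\zeta=\frac{T_1-T_0}{T},\qquad\eta=\frac{T_1'-T_0'}{T'},\qquad\theta=(q-1)\zeta+\eta,$$
so that $\dot S=qS\zeta$ and $\dot S'=S'\theta$. Both $|\zeta|$ and $|\eta|$ are at most $1/\min(s,1-s)$, so we may differentiate (\ref{Jdef}) under the integral sign:
$$\dot J=\E\big[\dot S-\theta\big],\qquad\ddot J=\E\left[(q-1)(qS+1)\zeta^2+\eta^2\right].$$
Since $\delta\leq q-1\leq1$, we get
\begin{equation}\label{energy}
\E\left[(S+1)\zeta^2\right]\leq\ddot J/\delta,\qquad\E\,\theta^2\leq2\ddot J.
\end{equation}
The function $J$ is convex on $[0,1]$. By Lemma \ref{criterion}, it suffices to show that for $s\in(0,1)$,
\begin{equation}\label{goal}
|\dot J|\leq C\sqrt{J\ddot J/\delta}.
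\end{equation}

If $J=0$, then $s$ is a point of minimum and $\dot J=0$. If $J\geq1$, then (\ref{Xi}) gives $\E S=S(0)+\E S'\leq2J+2\leq4J$. Hence
$$|\dot J|\leq2\sqrt{\E S}\,\sqrt{\E[S\zeta^2]}+\sqrt{\E\,\theta^2},$$
and (\ref{goal}) follows from (\ref{energy}).

Assume from now on that $0<J<1$. By (\ref{Jdef}) and (\ref{Xi}), for $t\leq2$,
$$S(t)\leq S(0)+2t+2\int_0^t\Xi(S'(u))\,du\leq2t+2e^2J\leq2t+15J.$$
Together with (\ref{growth}), this gives
\begin{equation}\label{near}
S\leq19J\ \text{ on }(0,2J],\qquad S'\leq34\ \text{ on }[J,2].
\end{equation}

We claim that
\begin{equation}\label{far}
\int_J^\infty(S'-1)^2e^{-t}dt\leq CJ.
\end{equation}
Let $t_*$ be the first point of $(2,\infty)$ where $S'=40$, with $t_*=\infty$ if there is none. On $[J,t_*)$ we have $S'\leq40$, so $(S'-1)^2\leq80\,\Xi(S')$ by (\ref{Xi}). This interval contributes at most $80J$. Suppose that $t_*<\infty$. By (\ref{growth}), $S'\geq20$ on $[t_*-1,t_*]$, and hence $J\geq\Xi(20)e^{-t_*}\geq e^{-t_*}$. By (\ref{growth}) again, $S'(t)\leq40t/t_*\leq40(1+t-t_*)$ for $t\geq t_*$. So $[t_*,\infty)$ contributes at most $Ce^{-t_*}\leq CJ$, which proves (\ref{far}).

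Now take $\tau>0$ and integrate $\dot Se^{-t}$ by parts on $(\tau,\infty)$. Since $\dot S$ grows at most polynomially, we get
$$\dot J=\int_0^\tau(\dot S-\theta)e^{-t}dt+\dot S(\tau)e^{-\tau}+\int_\tau^\infty\theta\,(S'-1)e^{-t}dt.$$
We average this identity over $\tau\in[J,2J]$. By (\ref{near}), $|\dot S|\leq38J|\zeta|$ on $(0,2J]$. Therefore
$$|\dot J|\leq\int_0^{2J}\left(76|\zeta|+|\theta|\right)e^{-t}dt+\int_J^\infty|\theta|\,(S'-1)e^{-t}dt.$$
By the Cauchy-Schwarz inequality and (\ref{far}), the right hand side is at most
$$C\sqrt J\left(\sqrt{\E\,\zeta^2}+\sqrt{\E\,\theta^2}\right).$$
In view of (\ref{energy}), this proves (\ref{goal}).
\end{proof}

\subsection{The induction}

Let $c$ be the constant from Proposition \ref{key}, and put $\sigma=1/(1-c\delta)$. In this subsection all the inequalities are understood for convex sets. By Lemma \ref{equiv}, each $\mu_j$ satisfies (\ref{E}) and $(E_{c\delta})$, and we need to prove $(E_{c\delta})$ for the product. By induction, Theorem \ref{tensor} reduces to the following statement.

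\begin{proposition}
Let $\nu_1$ and $\nu_2$ be log-concave measures on $\R^{n_1}$ and $\R^{n_2}$, which satisfy (\ref{E}) and $(E_{c\delta})$ respectively. Then $\nu_1\otimes\nu_2$ satisfies $(E_{c\delta})$.
\end{proposition}
\begin{proof}
Let $K_0,K_1\subset\R^{n_1}\times\R^{n_2}$ be convex sets of positive measure, and let $K_s=(1-s)K_0+sK_1$. By the assumption on $\nu_2$, the function
$$F(s,y)=H_{\nu_2}\big(\{y':(y,y')\in K_s\}\big)^{1/\sigma}\in[0,\infty]$$
is jointly convex on $[0,1]\times\R^{n_1}$. Thus the sets $A_{s,u}=\{y:F(s,y)\leq u\}$ are convex, and a convex combination of two of them is contained in the set with the combined parameters. By the assumption on $\nu_1$, the function $(s,u)\mapsto H_{\nu_1}(A_{s,u})^{1/q}$ is convex. It follows that
$$F^*(s,x)=\inf\left\{u\geq0:\ H_{\nu_1}(A_{s,u})^{1/q}\leq x\right\},\qquad\inf\emptyset=\infty,$$
is jointly convex on $[0,1]\times(0,\infty)$. It is also non-increasing in $x$.

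The number $F^*(s,x)$ is the quantile of order $e^{-x^q}$ of $F(s,\cdot)$ under $\nu_1$, and $e^{-x^q}$ is uniformly distributed under $\omega$. So the law of $F^*(s,\cdot)$ under $\omega$ is the law of $F(s,\cdot)$ under $\nu_1$. By Fubini's theorem,
$$(\nu_1\otimes\nu_2)(K_s)=\int e^{-F(s,\cdot)^\sigma}d\nu_1=\int e^{-F^*(s,\cdot)^\sigma}d\omega.$$
For $i=0,1$, let $T_i$ give equality in Lemma \ref{variational} for $G=F^*(i,\cdot)^\sigma$, and let $T_s=(1-s)T_0+sT_1$. Then
$$H_{\nu_1\otimes\nu_2}(K_s)^{1/\sigma}\leq\Big(\E\,F^*(s,T_s)^\sigma+J(T_s)\Big)^{1/\sigma},$$
with equality at $s=0$ and $s=1$. The right hand side is the norm of the pair
$$\left(F^*(s,T_s),\ J(T_s)^{1/\sigma}\right)$$
in $L^\sigma(e^{-t}dt)\oplus_\sigma\R$. Both entries are non-negative and convex in $s$: the first one pointwise in $t$, by the joint convexity of $F^*$, and the second one by Proposition \ref{key}. By Minkowski's inequality the right hand side is convex in $s$, and $(E_{c\delta})$ follows.
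\end{proof}

\section{Proof of Theorems \ref{pinched}, \ref{lr} and \ref{deviation}.}

We begin with an observation. Fix $y$, write $D=D_V(\cdot,y)$, and suppose that for some point $x$ and some $m>0$,
\begin{equation}\label{majorant}
V(x+v)\leq V(x)+\langle\nabla V(x),v\rangle+\frac m2|v|^2\qquad\text{for all }v\in\R^n.
\end{equation}
Then $D$ satisfies the same inequality. Since $D\geq0$, the choice $v=-\nabla D(x)/m$ gives
\begin{equation}\label{grad}
|\nabla D(x)|^2\leq2mD(x).
\end{equation}

\textbf{Proof of Theorem \ref{pinched}.} Here $V$ has a Lipschitz gradient, and (\ref{majorant}) holds everywhere with $m=\kappa k$. Let $f$ be the restriction of $D$ to a line, parametrized by length. Then $f''\geq k$ almost everywhere, and $(f')^2\leq2\kappa kf$ by (\ref{grad}). By Lemma \ref{criterion}, $D^{1-\frac1{2\kappa}}$ is convex. Theorem \ref{general} and Lemma \ref{equiv} now give both inequalities.

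To see that the constant is optimal, let $U\in C^1(\R)$ be such that $U(x)=\kappa x^2/2$ for $|x|\leq1$, and $U''(x)=1$ for $|x|>1$. All the measures with densities proportional to $e^{-\beta U}$ satisfy our assumptions, with $k=\beta$. Suppose that either conclusion holds for them with some $\delta\in(0,1)$ in place of $\frac1{2\kappa}$. Then $U^{1-\delta}$ is convex, by Lemma \ref{equiv} and Proposition \ref{converse}. Hence $UU''\geq\delta(U')^2$ on $(1,\infty)$. Letting $x\rightarrow1$ we get $\frac\kappa2\geq\delta\kappa^2$. $\square$

\medskip

\textbf{Proof of Theorem \ref{lr}.} \emph{The case $r\in(1,2]$.} First let $V(x)=|x|^r/r$, in any dimension. For $x\neq0$, concavity of $u\mapsto u^{r/2}$ gives (\ref{majorant}) with $m=|x|^{r-2}$, while $\nabla^2V(x)\geq(r-1)|x|^{r-2}\,\mathrm{Id}$. As above, $D_V(\cdot,y)^{1-\delta}$ is convex for $\delta=\frac{r-1}2$.

Now let $V(x)=\|x\|^r$, where the norm embeds into $L_r$. Then $V=\int_{\sfe}V_u\,d\pi(u)$ for a finite measure $\pi$, where $V_u(x)=|\langle x,u\rangle|^r$. By the one-dimensional case, each $D_{V_u}(\cdot,y)^{1/q}$ is convex. The function $D_V(\cdot,y)^{1/q}$ is the $L^q(\pi)$ norm of these non-negative convex functions, so it is convex too. Theorem \ref{general} applies.

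\emph{The case $r>2$.} Let $\nu=\mu_{r,1}$, let $\rho$ be its density, and let $V(x)=|x|^r/r$. By Theorem \ref{tensor} and Lemma \ref{equiv}, it suffices to prove (\ref{E}) for $\nu$ and bounded intervals, with some $\delta=\delta(r)>0$. Let $I=[u,v]$, where $u<v$ are affine functions of $s$. Put $m(s)=\nu(I)$ and $f=-\log m$. By Lemma \ref{criterion}, we need to show that
\begin{equation}\label{interval}
\dot f^2\leq C_r\,f\ddot f,
\end{equation}
where $C_r$ denotes constants depending only on $r$. Set $f_0=H_\nu((-\infty,1])>0$.

Suppose that $f<f_0$. Then $u<-1$, $v>1$ and $m>\frac12$. We have
$$\dot m=\rho(v)\dot v-\rho(u)\dot u,\qquad-\ddot m=v^{r-1}\rho(v)\dot v^2+|u|^{r-1}\rho(u)\dot u^2.$$
For $x\geq1$ we have $x^{1-r}\rho(x)\leq C_r\,\nu((x,\infty))$, since the ratio of $x^{1-r}\rho(x)$ to $\nu((x,\infty))$ is continuous and tends to one at infinity. So the Cauchy-Schwarz inequality gives $\dot m^2\leq C_r(1-m)(-\ddot m)$. Since $1-m\leq f$ and $-\ddot m\leq\ddot f$, we obtain (\ref{interval}).

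Suppose that $f\geq f_0$. Here we use the one-dimensional case of the $L_2$ method (see \cite{KM}, \cite{KL}). Let $\xi$ solve $\xi'-V'\xi=-\dot f$ on $I$, with $\xi(u)=\dot u$. Integrating $(\xi\rho)'=-\dot f\rho$ over $I$, we see that $\xi(v)=\dot v$. Hence
$$\ddot m=-\int_I(V'\xi^2\rho)'dx=\int_I\left[(\xi'-V'\xi)^2-(\xi')^2-V''\xi^2\right]d\nu.$$
Writing $\E_I=\frac1m\int_Id\nu$, this says that $\ddot f=\E_I[(\xi')^2+V''\xi^2]$. Since $(V')^2=\frac r{r-1}VV''\leq2VV''$, the Cauchy-Schwarz inequality gives
$$\dot f^2=\left(\E_I[\xi'-V'\xi]\right)^2\leq(1+2\E_IV)\,\ddot f.$$
By Jensen's inequality,
$$\tfrac12\E_IV\leq\log\E_Ie^{V/2}\leq f+\log\int_\R e^{V/2}d\nu.$$
As $f\geq f_0$, we again obtain (\ref{interval}).

\emph{The upper bound.} The tail $\nu(\{|x|>t\})$ of $\nu=\mu_{r,1}$ is asymptotic to a constant multiple of $t^{1-r}e^{-t^r/r}$. Choose $t_n$ so that it equals $\frac1n$. For fixed $s\in\R$ and large $n$, let $Q_n(s)\subset\R^n$ be the centered coordinate cube of half-side $t_n+st_n^{1-r}$. These cubes depend affinely on $s$, and
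$$\mu_{r,n}(Q_n(s))=\left(1-\frac{e^{-s}+o(1)}n\right)^n\longrightarrow\exp(-e^{-s}).$$
If $0<p\leq\inf_np_s(\mu_{r,n},a)$, it follows that $\exp(-pe^{-s})$ is concave on the set where $e^{-s}<\log\frac1a$. Its second derivative has the sign of $pe^{-s}-1$, so $p\log\frac1a\leq1$. $\square$

\begin{remark}
As $a\rightarrow1$, no log-concave measure has a better rate than ours. Indeed, let $F(t)=\mu(\{x_1\leq t\})$. Since $1-F$ is log-concave, $-F''\leq(F')^2/(1-F)$ almost everywhere on $\{0<F<1\}$. Where $F^p$ is concave we have $(p-1)(F')^2\leq-FF''$, and so $p\leq1/(1-F)$. Thus always $p(\mu,a)\leq\frac1{1-a}$.
\end{remark}

\textbf{Proof of Theorem \ref{deviation}.} By (\ref{grad}), the function $\sqrt D$ is Lipschitz with constant $\sqrt{\kappa k/2}$. Also, $|x-y|\leq\sqrt{2D(x)/k}$. Hence for $\lambda\in(0,1)$,
$$\sqrt{D((1-\lambda)x_0+\lambda x_1)}\leq\sqrt{D(x_0)}+\lambda\sqrt\kappa\left(\sqrt{D(x_0)}+\sqrt{D(x_1)}\right).$$
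Proposition \ref{transfer} with $q=2$ gives, for all Borel sets $K_0,K_1$,
\begin{equation}\label{lip}
\sqrt{H((1-\lambda)K_0+\lambda K_1)}\leq\sqrt{H(K_0)}+\lambda\sqrt\kappa\left(\sqrt{H(K_0)}+\sqrt{H(K_1)}\right).
\end{equation}
We now compare sublevel sets, as in \cite{PV}. Assume that $d=\sqrt{\mathrm{Var}_\mu(g)}>0$, and take
$$K_0=\{g\leq M+4d\},\qquad K_1=\{g<M-td\},\qquad\lambda=\frac4{t+4}.$$
Since $\int|g-M|\,d\mu\leq d$, we have $\mu(K_0)\geq\frac34$. By convexity, $(1-\lambda)K_0+\lambda K_1$ is contained in $\{g<M\}$, which has measure at most $\frac12$. As $\sqrt{\log2}-\sqrt{\log\frac43}>\frac14$, the inequality (\ref{lip}) yields
$$\sqrt{\log\tfrac43}+\sqrt{H(K_1)}\geq\frac1{4\lambda\sqrt\kappa}\geq\frac t{16\sqrt\kappa}.$$
Squaring, we get $2\log\frac43+2H(K_1)\geq\frac{t^2}{256\kappa}$, which is the claim. $\square$

\end{document}
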